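\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HQ}{{\mathbb H}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Cen}{{\rm Cen}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Rational group algebras of nilpotent groups]{Rational group algebras of
finite nilpotent groups: from a conjugacy class to the primitive idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jespers, Olteanu and del R\'io that
lists a complete set of orthogonal primitive idempotents in each simple
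component of the rational group algebra of a finite nilpotent group. After the
usual reduction, the group has a self-centralizing cyclic normal subgroup. In a
subgroup of index at most two, the conjugacy class of its generator is a coset.
Both the presentations of the group and the idempotents are deduced from this
fact, and the idempotents are obtained for all primes at once. No crossed
products, tensor decompositions or local-global principles are needed. The proof
also gives formulas for the two coefficients that appear in the split quaternion
case.
\end{abstract}

\maketitle

\section{Introduction}

Many constructions of units in the integral group ring $\Z G$ of a finite group
$G$, such as those of Ritter and Sehgal \cite{RS}, depend on a concrete
knowledge of the simple components of $\Q G$. For $G$ nilpotent, the primitive
central idempotents were expressed in terms of subgroups by Jespers, Leal and
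Paques \cite{JLP}. Olivieri, del R\'io and Sim\'on \cite{ORS} wrote them as
$e(G,H,K)$, with $(H,K)$ a strong Shoda pair. Jespers, Olteanu and del R\'io
\cite[Theorem 4.5]{JOR} then decomposed each $e(G,H,K)$ explicitly into
orthogonal primitive idempotents. From this they obtained matrix units,
Roquette's bound on the Schur indices \cite{Roq}, and generators of large
subgroups of the unit group of $\Z G$.

The proof in \cite{JOR} first classifies the $p$-groups with a self-centralizing
cyclic normal subgroup, by computations with $p$-adic valuations. For each type
of group it then verifies a trace criterion in a crossed product, and it
assembles the Sylow subgroups by means of tensor products. Whether the remaining
quaternion algebra splits is decided by the results of \cite{FGS,Mos} and the
local-global principle. The version over finite fields, due to Van Gelder and
Olteanu \cite{VGO}, is deduced from the rational one. Other constructions of
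idempotents are known for components with trivial twisting \cite{JORV} and, for
generalized strongly monomial characters, for components of Schur index one
\cite{BGO} or of prime Schur index \cite{BG}. We are not aware of a proof of
\cite[Theorem 4.5]{JOR} itself that takes a different route.

In this paper we give such a proof. Section~2 fixes the notation and states the
textbook results that are used. The proof is in Section~3. As in \cite{JOR}, one
may suppose that $H=\GEN{a}$ is normal and self-centralizing in $G$. We work in
the centralizer $C$ of the elements of order $4$ of $H$, which has index at most
two. The point is that the $C$-conjugates of $a$ form a coset $aZ$ of a subgroup
$Z$ of $H$. Taking their \emph{product} gives a complement of $H$ in $C$, and a
Frattini argument then yields the presentations. Taking their \emph{sum}, and
the sums of their powers, gives $[C:H]$ orthogonal idempotents. Each of these
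either is primitive or is cut into two primitive ones by an involution.

We also settle the splitting of the quaternion algebra by direct calculation. In
one subcase this calls for an auxiliary prime, which Dirichlet's theorem
provides. In return, the coefficients $x,y$ in the theorem, of which \cite{JOR}
proves the existence, are given by formulas. This part is independent of the
rest of the argument.

The initial reduction, the calculation of corners by averaging and the form of
the idempotents all come from \cite{JOR}, but no result of that paper is used.
The norm calculation in Lemma~\ref{coset} is an instance of the known
cohomological triviality of $\Z/p^n\Z$ under suitable groups of units (compare
\cite[Section 9.1]{NSW}). The sources of the arithmetic are indicated before
Lemma~\ref{squares}.

\section{Preliminaries}

All groups are finite. We write $\alpha^g=g^{-1}\alpha g$, and $\zeta_m$ stands
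for a complex root of unity of order $m$. For $H\le G$ and $g\in G$ put
$\widehat H=\frac1{|H|}\sum_{h\in H}h$ and $\widehat g=\widehat{\GEN g}$.

Let $K\unlhd H\le G$ with $H/K=\GEN{\overline a}$ cyclic. Put
$\varepsilon=\varepsilon(H,K)=\widehat K\prod(1-\widehat M)$, the product being
over the subgroups $M/K$ of prime order of $H/K$. In the decomposition
$\Q H\widehat K\cong\bigoplus_{l\mid [H:K]}\Q(\zeta_l)$, this is the identity of
the summand with $l=[H:K]$. So $\Q H\varepsilon$ is a field, in which
$a\varepsilon$ has order $[H:K]$. The sum of the distinct $G$-conjugates of
$\varepsilon$ is denoted by $e(G,H,K)$.

Let $N=N_G(K)$. The pair $(H,K)$ is a \emph{strong Shoda pair} of $G$ when
$H\unlhd N$, the group $H/K$ is its own centralizer in $N/K$, and
$\varepsilon\varepsilon^g=0$ for all $g\in G\setminus N$ (see \cite{ORS} or
\cite[Proposition 3.5.3]{JR} for equivalent definitions). Then $\varepsilon$ is
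central in $\Q N$ and $\varepsilon g\varepsilon=0$ for $g\notin N$. Hence, for a
left transversal $T_{G/N}$ of $N$ in $G$,
\begin{equation}\label{reduction}
e(G,H,K)=\sum_{t\in T_{G/N}}t\varepsilon t^{-1}
\quad\text{with orthogonal summands, and}\quad
\varepsilon\,\Q G\,\varepsilon=\Q N\varepsilon .
\end{equation}
We will show that an idempotent $\beta$ is primitive by checking that its corner
$\beta\,\Q G\,\beta$ is a division ring.

The following classical facts are used; the last two are needed only in
Lemma~\ref{squares}.

\begin{itemize}
\item[(F1)] The units modulo $p^n$ that are congruent to $1$ modulo $p$ form a
cyclic $p$-group if $p$ is an odd prime. For $n\ge2$, the units modulo $2^n$
that are congruent to $1$ modulo $4$ form a cyclic complement of $\{\pm1\}$
\cite[Chapter 4]{IR}.

\item[(F2)] Let $F$ be a field of characteristic zero. The $F$-algebra $\HQ(F)$
with basis $1,\qi,\qj,\qi\qj$, where $\qi^2=\qj^2=-1$ and $\qj\qi=-\qi\qj$, is
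isomorphic to $M_2(F)$ if $1+x^2+y^2=0$ has a solution in $F$, and is a division
algebra otherwise \cite[Chapter III]{Lam}.

\item[(F3)] For $m$ odd, the localization $R$ of $\Z[\zeta_m]$ at a prime above
$2$ is a discrete valuation ring with maximal ideal $2R$, and $|R/2R|=2^f$,
where $f$ is the order of $2$ modulo $m$ \cite[Chapter 13]{IR}.

\item[(F4)] Every invertible residue class contains a prime (Dirichlet). If
$\ell\equiv3\pmod 8$ is prime, then $\sqrt{-\ell}\in\Q(\zeta_\ell)$ (Gauss) and
$\ell=u^2+2v^2$ with $u,v\in\Z$ (Fermat, Lagrange). See \cite[Chapters 16 and
6]{IR} and \cite[Sections 1 and 2]{Cox}.
\end{itemize}

\section{Primitive idempotents for nilpotent groups}

We begin with three lemmas on the groups that occur as $N_G(K)/K$. They share
the following setting.

\begin{notation}\label{setting}
Let $G$ be a nilpotent group and $H=\GEN a$ a normal subgroup with
$\Cen_G(H)=H$. We regard $G/H$ as a subgroup of the abelian group $\Aut(H)$. Put
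$$C=\Cen_G(\{h\in H\mid h^4=1\}),\qquad d=[C:H],\qquad Z=\{z\in H\mid z^d=1\}.$$
Then $[G:C]\le2$, and an element outside $C$ inverts the elements of order $4$
of $H$.
\end{notation}

\begin{lemma}\label{coset}
With Notation~\ref{setting}, the following hold.
\begin{enumerate}
\item $|H|=ds$, where $s$ is a multiple of every prime divisor of $|H|$.
\item The $d$ conjugates of $a$ in $C$ are the elements $az$ with $z\in Z$. In
particular, $\Cen_H(C)=\GEN{a^d}$.
\item $H$ has a cyclic complement $\GEN b$ in $C$ such that $G=H\,\Cen_G(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the least common multiple of the divisors of $|H|$ that are prime or
equal to $4$. If $q\mid s$ and $s$ divides $|H|$, then the maps $a\mapsto a^r$
with $r\equiv1\pmod s$ form a subgroup $U_s$ of $\Aut(H)$ of order $|H|/s$. The
group $U_q$ is cyclic, because its Sylow subgroups are cyclic by (F1). Normal
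subgroups of prime order of a nilpotent group are central, so $C/H\le U_q$.
Therefore $s=|H|/d$ is a multiple of $q$, and $C/H$ equals $U_s$, the only
subgroup of order $d$ of $U_q$. The conjugates of $a$ in $C$ thus form the coset
$a\GEN{a^s}=aZ$. Moreover, $C$ fixes $a^j$ exactly when $z^j=1$ for all
$z\in Z$, that is, when $d\mid j$. This proves (1) and (2).

Let $gH$ generate $C/H$. For $h\in H$ we have $(gh)^d=g^d\nu(h)$, where $\nu$ is
the endomorphism $h\mapsto hh^g\cdots h^{g^{d-1}}$ of $H$. By (2),
$$\nu(a)=\prod_{z\in Z}az=
\begin{cases}a^d,&\text{if $d$ is odd},\\
(a^d)^{1+s/2},&\text{if $d$ is even}.\end{cases}$$
If $d$ is even, then $4$ divides $|H|$ by (1). Hence $4\mid q\mid s$, and
$1+s/2$ is coprime to the order $s$ of $a^d$. In both cases, then,
$\nu(H)=\GEN{a^d}$ and $|\ker\nu|=d$. Since $g^d\in\Cen_H(C)=\nu(H)$, the set
$X=\{b\in gH\mid b^d=1\}$ has exactly $d$ elements.

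Any $b\in X$ generates a complement of $H$ in $C$. As $G/H$ is abelian, $G$ acts
on $X$ by conjugation. The subgroup $H$ is already transitive, because
$\Cen_H(b)=\GEN{a^d}$ has index $d$ in $H$. Hence $G=H\,\Cen_G(b)$.
\end{proof}

\begin{lemma}\label{presentations}
With Notation~\ref{setting}, let $G$ be a $2$-group and $|H|=2^n$. If $H$ has a
cyclic complement, then $G$ has a presentation
\begin{equation}\label{two}
\GEN{a,b\mid a^{2^n}=b^{2^k}=1,\ a^b=a^r}.
\end{equation}
Otherwise $n\ge2$ and $G$ has a presentation
\begin{equation}\label{three}
\GEN{a,b,c\mid a^{2^n}=b^{2^k}=1,\ c^2=\gamma,\ a^b=a^r,\ a^c=a^{-1},\ bc=cb},
\qquad r\equiv1\pmod 4,
\end{equation}
where $\gamma=1$ if $H$ has a complement and $\gamma=a^{2^{n-1}}$ if it has none.
\end{lemma}

\begin{proof}
The first assertion is clear, so suppose that $H$ has no cyclic complement. Take
$b$ from Lemma~\ref{coset}(3) and write $d=2^k$. Then $C\ne G$, so $n\ge2$. An
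element outside $C$ fixes only $1$ and $z=a^{2^{n-1}}$ in $H$. Every coset of
$H$ has a representative that commutes with $b$.

Suppose that no element of $G$ inverts $a$. Then $G/H$ is cyclic of order $2d$,
by (F1). Let $g\in\Cen_G(b)$ represent a generator and write $g^2=b^jh$ with
$h\in H$. As $g$ fixes $h$, we have $h\in\{1,z\}$ and $g^{2d}=h^d$. Since
$\GEN g$ is not a complement, this forces $d=1$ and $g^2=z$. Now $a^ga$ is
non-trivial and fixed by $g$, so it equals $z$. Then $(ga)^2=g^2a^ga=1$ and
$\GEN{ga}$ is a complement, a contradiction.

So some $c\in\Cen_G(b)$ inverts $a$. Its square lies in $H$ and is fixed by $c$,
whence $c^2\in\{1,z\}$. Thus $G=\GEN{a,b,c}$ satisfies the relations
\eqref{three} with $\gamma=c^2$, and these define a group of order at most
$2^{n+k+1}=|G|$. If $c^2=1$, then $\GEN{b,c}$ is a complement of $H$. If
$c^2=z$, there is no complement, because every element of $cH$ has square $z$.
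\end{proof}

The next lemma produces the idempotents, up to a last halving.

\begin{lemma}\label{idempotents}
With Notation~\ref{setting}, let $\varepsilon=\varepsilon(H,1)$, let $B$ be any
complement of $H$ in $C$, and put $\eta=\widehat B\varepsilon$.
\begin{enumerate}
\item $\eta a^j\eta=a^j\eta$ if $d\mid j$, and $\eta a^j\eta=0$ otherwise.
\item If $S$ is any transversal of $\GEN{a^d}$ in $H$, then the elements
$t\eta t^{-1}$, $t\in S$, are orthogonal idempotents with sum $\varepsilon$. In
particular, $\eta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in B$ write $a^g=az_g$. By Lemma~\ref{coset}(2), as $g$ runs through $B$,
the element $z_g\varepsilon$ runs once through the $d$ roots of $X^d-1$ in the
field $\Q H\varepsilon$. Therefore
$$\eta a^j\eta=\frac1d\sum_{g\in B}(a^j)^g\,\eta
=a^j\Big(\frac1d\sum_{g\in B}(z_g\varepsilon)^j\Big)\eta$$
has the value stated in (1). The orthogonality in (2) follows. Furthermore,
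$a^jga^{-j}=gz_g^{\,j}$ depends only on $j$ modulo $d$, so
$$\sum_{t\in S}t\eta t^{-1}
=\sum_{g\in B}g\Big(\frac1d\sum_{j=0}^{d-1}z_g^{\,j}\varepsilon\Big)
=\varepsilon ,$$
since the inner sum vanishes unless $g=1$.
\end{proof}

It remains to decide when the quaternion algebras that we will meet are split.
The answer is \cite[Lemma 4.4]{JOR}, and for $n=2$ it goes back to
\cite{FGS,Mos}. The reduction modulo $4$ and the product formula used below are
classical (for the latter see \cite[Example 38.13(d)]{Hup}). The case $n\ge3$ is
derived in \cite{JOR} and in \cite[Lemma 4.4]{Lad} from the Hasse--Minkowski
theorem. We use Gauss's factorization of the cyclotomic polynomial instead.

\begin{lemma}\label{squares}
Let $m$ be odd, $n\ge2$ and $F=\Q(\zeta_m,\zeta_{2^n}+\zeta_{2^n}^{-1})$, and
let $f$ be the order of $2$ modulo $m$. The equation $1+x^2+y^2=0$ has no
solution in $F$ if $m=1$, or if $n=2$ and $f$ is odd. In all other cases it has
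a solution.
\end{lemma}

\begin{proof}
If $m=1$, then $F$ is real. So let $m>1$.

Suppose that $n=2$, so that $F=\Q(\zeta_m)$, and that there is a solution. Take
$R$ as in (F3). After dividing the equation by a term of least valuation, we may
assume that $x,y\in R$. Then $y\equiv1+x\pmod{2R}$, so
$y^2\equiv(1+x)^2\pmod{4R}$, and the equation gives $2(1+x+x^2)\in4R$. Thus $x$
has multiplicative order $3$ in $R/2R$. Hence $3\mid2^f-1$ and $f$ is even.

To construct solutions, note that if $\zeta\ne1$ is a root of unity whose order
is odd and divides $\ell+1$, then
\begin{equation}\label{geometric}
-1=\zeta^2\,(1+\zeta^2+\zeta^4+\dots+\zeta^{2(\ell-1)}).
\end{equation}

Let $f$ be even. By (F1), $2$ has even order $2t$ modulo some prime $p\mid m$,
and then $p\mid2^t+1$. For $\zeta=\zeta_p$ and $\ell=2^t$, \eqref{geometric}
reads $-1=\zeta^2\prod_{j=1}^{t}(1+\zeta^{2^j})$. This is a product of sums of
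two squares, and hence a sum of two squares.

Finally let $n\ge3$, so that $\sqrt2\in F$. By (F4) there is a prime
$\ell=u^2+2v^2$ with $\ell\equiv3\pmod 8$ and $\ell\equiv-1\pmod m$. Over the
subfield $\Q(\sqrt{-\ell})$ of $\Q(\zeta_\ell)$, the polynomial
$1+X+\dots+X^{\ell-1}$ is a product of two conjugate factors. So it equals
$P^2+\ell Q^2$ with $P,Q\in\Q[X]$. Put $\lambda=\zeta_mP(\zeta_m^2)$ and
$\mu=\zeta_mQ(\zeta_m^2)$. By \eqref{geometric}, $1+\lambda^2=-\ell\mu^2$, and
$\mu\neq0$ because $\sqrt{-1}\notin\Q(\zeta_m)$. Then
$$x=\frac{u-\sqrt2\,v\lambda}{\ell\mu},\qquad
y=\frac{u\lambda+\sqrt2\,v}{\ell\mu}$$
satisfy $x^2+y^2=\ell(1+\lambda^2)/(\ell\mu)^2=-1$.
\end{proof}

We can now prove \cite[Theorem 4.5]{JOR}. A misprint and two conventions in the
original statement are discussed in Remark~\ref{statement}.

\begin{theorem}[Jespers--Olteanu--del R\'io]\label{main}
Let $(H,K)$ be a strong Shoda pair of a finite nilpotent group $G$, and write
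$e=e(G,H,K)$, $\varepsilon=\varepsilon(H,K)$ and $N=N_G(K)$. Let
$$N/K=N_2/K\times N_{2'}/K,\qquad
H/K=H_2/K\times H_{2'}/K=\GEN{\overline{a_2}}\times\GEN{\overline{a_{2'}}}$$
be the decompositions into a $2$-group and a group of odd order. Put
$2^n=[H_2:K]$ and, when $n\ge2$, $w=a_2^{2^{n-2}}$. Then $H_{2'}/K$ has a cyclic
complement $\GEN{\overline{b_{2'}}}$ in $N_{2'}/K$, and one of the following
holds.
\begin{enumerate}
\item $H_2/K$ has a complement $M_2/K$ in $N_2/K$. If $M_2/K$ is cyclic, then
$N_2/K$ has a presentation \eqref{two} on generators
$\overline{a_2},\overline{b_2}$. If not, it has a presentation \eqref{three} on
generators $\overline{a_2},\overline{b_2},\overline{c_2}$ with
$\overline{c_2}^{\,2}=1$. Put $\beta_2=\widehat{M_2}$.
\begin{itemize}
\item[(i)] If $n\le1$, or if $M_2/K$ is cyclic and $\overline w$ is central in
$N_2/K$, put $T_2=\{a_2^j\mid0\le j<2^k\}$.
\item[(ii)] Otherwise put $T_2=\{a_2^j,\ a_2^jw\mid0\le j<[N_2:H_2]/2\}$.
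\end{itemize}

\item $H_2/K$ has no complement in $N_2/K$. Then $N_2/K$ has a presentation
\eqref{three} on generators $\overline{a_2},\overline{b_2},\overline{c_2}$ with
$\overline{c_2}^{\,2}=\overline{a_2}^{\,2^{n-1}}$. Let
$m=[H_{2'}:K]/[N_{2'}:H_{2'}]$.
\begin{itemize}
\item[(i)] If $H_{2'}=K$, or if $n-k\le2$ and $2$ has odd order modulo $m$, put
$\beta_2=\widehat{b_2}$ and $T_2=\{a_2^j\mid0\le j<2^k\}$.
\item[(ii)] Otherwise there are
$x,y\in\Q\big[a_{2'}^{[N_{2'}:H_{2'}]},\,a_2^{2^k}+a_2^{-2^k}\big]$ with
$(1+x^2+y^2)\varepsilon=0$. Put
$$\beta_2=\widehat{b_2}\,\frac{1+xw+ywc_2}{2},\qquad
T_2=\{a_2^j,\ a_2^jc_2\mid0\le j<2^k\}.$$
\end{itemize}
\end{enumerate}
Let $T_{2'}=\{a_{2'}^j\mid0\le j<[N_{2'}:H_{2'}]\}$, let $T_{G/N}$ be a left
transversal of $N$ in $G$, and put
$$\beta=\widehat{b_{2'}}\,\beta_2\,\varepsilon,\qquad T=T_{G/N}T_2T_{2'}.$$
For any choice of the data above, the elements $t\beta t^{-1}$, $t\in T$, form a
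complete set of orthogonal primitive idempotents of $\Q Ge$.
\end{theorem}

\begin{proof}
By \eqref{reduction} it suffices to treat the case $G=N$. The natural map
$\Q N\to\Q(N/K)$ identifies $\Q N\varepsilon$ with $\Q(N/K)\varepsilon(H/K,1)$,
so we may also take $K=1$. Notation~\ref{setting} now applies to $G$, and
likewise to $N_2$ and $N_{2'}$. Lemma~\ref{coset}(3) for $N_{2'}$ gives
$b_{2'}$, and Lemma~\ref{presentations} for $N_2$ gives the presentations. From
here on $a$, $C$ and $d$ refer to $G$. Since $C/H$ is cyclic, case (1.i) is
exactly the case $C=G$. In the other cases $w$ has order $4$, so
$w^2\varepsilon=-\varepsilon$.

Let $B_2=M_2\cap C$ in case (1) and $B_2=\GEN{b_2}$ in case (2). In both cases
$B_2$ is a complement of $H_2$ in $N_2\cap C$. Hence
$B=\GEN{b_{2'}}\times B_2$ is a complement of $H$ in $C$, and
$$S=\{a_2^j\mid0\le j<|B_2|\}\,T_{2'}$$
is a transversal of $\GEN{a^d}$ in $H$. Put $\eta=\widehat B\varepsilon$ and
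$A=\eta\,\Q G\,\eta$.

In cases (1.i) and (2.i) we have $\beta=\eta$ and $T=S$. So the elements
$t\beta t^{-1}$ are orthogonal idempotents with sum $\varepsilon$, by
Lemma~\ref{idempotents}. In cases (1.ii) and (2.ii) we have $T=S\cup Sv$, with
$v=w$ and $v=c_2$ respectively, and $v$ commutes with $\eta$. We will see that
\begin{equation}\label{halving}
\beta=\tfrac12(\eta+u)\quad\text{for some }u\in A\text{ with }u^2=\eta
\text{ and }vuv^{-1}=-u .
\end{equation}
Then $\beta$ and $v\beta v^{-1}=\frac12(\eta-u)$ are orthogonal idempotents with
sum $\eta$, and Lemma~\ref{idempotents} gives the same conclusion. In
particular, $\beta\ne0$ in all cases. It remains to check \eqref{halving} and to
show that $\beta\,\Q G\,\beta$ is a division ring.

\emph{Case} (1). Here $\beta=\widehat M\varepsilon$, where
$M=\GEN{b_{2'}}\times M_2$ is an abelian complement of $H$ in $G$. In case
(1.ii) choose $g\in M\setminus B$. Then $M=B\cup gB$ and $wgw^{-1}=gw^{-2}$, so
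$u=g\eta$ satisfies \eqref{halving}.

Let $L=\Q H\varepsilon$. As $G=HM$, we have $\beta\,\Q G\,\beta=\beta L\beta$.
For $\lambda\in L$ we have
$\beta\lambda\beta=\big(\frac1{|M|}\sum_{g\in M}\lambda^g\big)\beta$. Therefore
$\beta\,\Q G\,\beta=L^M\beta$, which is isomorphic to the fixed field $L^M$.

\emph{Case} (2). Consider the following subfields of $\Q H\varepsilon$:
$$F=\Q\big[a_{2'}^{[N_{2'}:H_{2'}]},\,a_2^{2^k}+a_2^{-2^k}\big]\varepsilon
\ \subseteq\ E=\Q[a^d]\varepsilon=F\big[a_2^{2^k}\varepsilon\big].$$
The field $F$ is centralized by $C$ and by $c_2$, hence by $G$, and $[E:F]\le2$.
By Lemma~\ref{coset}(2), $w\in\GEN{a^d}$. So $n-k\ge2$, and $E=F+Fw$ because
$c_2$ does not fix $w\varepsilon$. Since $G=HB\cup Hc_2B$ and $c_2$ commutes
with $\eta$, Lemma~\ref{idempotents}(1) gives
$$A=E\eta+Ec_2\eta=F\eta+F\qi+F\qj+F\qi\qj,\qquad
\text{where }\qi=w\eta,\quad\qj=c_2\eta .$$
Here $\qi^2=\qj^2=-\eta$ and $\qj\qi=-\qi\qj$. Thus $A$ is a non-zero quotient
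of the simple algebra $\HQ(F)$, and so $A\cong\HQ(F)$.

Now $F\cong\Q(\zeta_m,\zeta_{2^{n-k}}+\zeta_{2^{n-k}}^{-1})$, and by
Lemma~\ref{coset}(1) we have $m=1$ if and only if $H_{2'}=1$. In case (2.i),
Lemma~\ref{squares} and (F2) show that $\beta\,\Q G\,\beta=A$ is a division
ring. In case (2.ii) they show that $x$ and $y$ exist and that $A\cong M_2(F)$.
The element $u=x\qi+y\qi\qj$ anticommutes with $c_2$ and has square
$-(x^2+y^2)\eta=\eta$, so \eqref{halving} holds. Then $\beta$ is an idempotent
of rank one in $M_2(F)$, and $\beta\,\Q G\,\beta=\beta A\beta\cong F$.
\end{proof}

\begin{remark}\label{statement}
In the arXiv version of \cite{JOR}, the bound on $j$ in case (1.ii) is printed
as $2^{k-1}$. This equals $[N_2:H_2]/2$ when $M_2/K$ is cyclic. When $M_2/K$ is
not cyclic it gives only half of the idempotents, and the proof in \cite{JOR}
uses $2^k=[N_2:H_2]/2$. The bound given here, and the explicit mention of
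$n\le1$ in (1.i), are as in \cite[Theorem 3.3]{VGO}.

We have kept the left transversal and the elements $a_2^jc_2$ of \cite{JOR}.
These go with conjugates of the form $t\beta t^{-1}$, and the factors of $T$ are
ordered accordingly. For conjugates $t^{-1}\beta t$ with
$t\in T_{2'}T_2T_{G/N}$, one takes a right transversal and the elements
$c_2a_2^j$, as in \cite{VGO}. The proof covers this version too, because
$S^{-1}$ is also a transversal of $\GEN{a^d}$ and $v^{-1}\beta v=v\beta v^{-1}$.
\end{remark}

The corners were determined in the course of the proof. We therefore also
recover the matrix units of \cite[Corollary 4.10]{JOR}, on which the
applications to units of $\Z G$ in that paper are based.

\begin{corollary}
In Theorem~\ref{main}, the elements $E_{tt'}=t\beta t'^{-1}$ with $t,t'\in T$
form a complete set of matrix units of $\Q Ge$. Hence $\Q Ge\cong M_{|T|}(D)$,
where $D=\beta\,\Q G\,\beta$ is the division algebra
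$\HQ(\Q(\zeta_m,\zeta_{2^{n-k}}+\zeta_{2^{n-k}}^{-1}))$ in case {\rm(2.i)} and
is a field in the other cases.
\end{corollary}

\begin{proof}
Orthogonality of the idempotents $E_{tt}$ means that $\beta t^{-1}t'\beta=0$ for
$t\ne t'$. So $E_{t_1t_2}E_{t_3t_4}=\delta_{t_2t_3}E_{t_1t_4}$, and
$\sum_{t\in T}E_{tt}=e$ by the theorem.
\end{proof}

\end{document}
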